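# Uniqueness of Single Proxy Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** A negative control outcome (NCO) can reveal unmeasured confounding, but removing the confounding requires an assumption that links the NCO to the treatment-free potential outcome. Park, Richardson and Tchetgen Tchetgen (2024) studied one such assumption, single proxy control, which needs no common scale for the two outcomes. We determine which other assumptions could take its place. Consider every restriction on treatment, a categorical NCO and a categorical treatment-free outcome that (i) holds in randomized experiments, (ii) survives random reassignment of units between the groups, (iii) does not depend on how the two outcomes are coded, and (iv) is smooth. We prove that there are exactly nine. Apart from the empty restriction, only two allow treatment to be associated with both outcomes: ignorability given the NCO, and single proxy control. Hence any such assumption that identifies the effect of treatment on the treated, when the NCO signals confounding, returns the crude, the adjusted or the single proxy estimand. We show that none of (ii)–(iv) can be dropped. For any number of variables, one further condition characterizes conditional independence. The classification also applies to models of nonresponse, dataset shift and group fairness.

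## 1 Introduction

An observational comparison of treated and untreated units is credible only if hidden differences between them can be ruled out or accounted for. An NCO is a variable that treatment does not affect but that responds to these differences, so its association with treatment is a warning of bias (Lipsitch et al., 2010). Turning the warning into a correction requires a further assumption. Different assumptions can give effects of opposite sign from the same data, as Lord (1967) made clear.

The familiar corrections take the NCO to be an earlier measurement of the outcome. Difference-in-differences (DiD) equates the confounding of the two measurements on the additive scale (Sofer et al., 2016). Changes-in-changes (Athey and Imbens, 2006) relies on their ordering. Universal DiD (Tchetgen Tchetgen et al., 2024) relies on their having a common set of values. None of this structure need be available when the NCO is a different kind of variable from the outcome.

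Two approaches need no such structure. One adjusts for the NCO as though it were the confounder. The other is the control outcome calibration approach of Tchetgen Tchetgen (2014), developed nonparametrically by Park et al. (2024) as *single proxy control*. It assumes that the NCO is independent of treatment given the treatment-free potential outcome. An analyst who doubts both will want a third option, such as a compromise between them or a scale-free version of equi-confounding.

In this paper, we show that no third option exists within a broad class. The class is defined by four properties, none of which mentions independence, latent variables or a graph. We (i) list all of its members, (ii) derive all identification formulas that they yield, and (iii) extend the characterization to covariates and several proxies under one more condition.

The closest work in the causal literature is Roth and Sant'Anna (2023). They determine when one given assumption, parallel trends, is invariant to transformations of the outcome, whereas we classify the assumptions themselves. Related catalogues exist for dataset shift (Tasche, 2023) and fairness (Barocas et al., 2023), but we know of no proof that such a catalogue is complete. Our invariance condition, and the device of reducing to uniform tables, come from Chentsov's (1982) characterization of the Fisher metric. Campbell (1986), Lebanon (2004) and Montúfar et al. (2014) extended that characterization to positive measures and two-way tables. In our problem, symmetry determines the model only at tables where the two outcomes are independent. The main work lies away from those tables.

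## 2 Notation and Brief Review of Single Proxy Control

Let $A$ be a binary treatment, $Y$ the outcome, $Y^0$ the treatment-free potential outcome, and $W$ an NCO. A vector of NCOs is treated as one variable. We assume that $Y=Y^0$ when $A=0$. The effect of treatment on the treated (ETT) is $E(Y\mid A=1)-\psi_0$, where $\psi_0=E(Y^0\mid A=1)$. Until Section 4, everything is conditional on a fixed value of any covariates, and $W$ and $Y^0$ have $m$ and $k$ categories.

Let $\Delta_{m,k}$ be the set of $m\times k$ probability tables with positive entries. A table $P$ has row margin $P_W$ and column margin $P_Y$. Writing $a\otimes x$ for the matrix $ax^\top$, its covariance table is $C(P)=P-P_W\otimes P_Y$.

Let $P_a$ be the law of $(W,Y^0)$ given $A=a$. The data determine $P_0$ and $Q=P_{1W}$, while $\psi_0$ depends on the unobserved margin $P_{1Y}$.

*Ignorability*, $A\perp Y^0\mid W$, gives
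$$\psi_0=E\{E(Y\mid W,A=0)\mid A=1\}.$$
*Single proxy control* assumes $A\perp W\mid Y^0$. Park et al. (2024) show that if a bridge function $b$ solves $E\{b(W)\mid Y=y,A=0\}=y$ for all $y$, then
$$\psi_0=E\{b(W)\mid A=1\}.$$

Each of these assumptions specifies which pairs $(P_0,P_1)$ are possible. We take this as the general definition.

**Definition 1.** A *restriction* $\mathcal M$ is a family of sets $\mathcal M_{m,k}\subseteq\Delta_{m,k}\times\Delta_{m,k}$, one for every $m,k\ge1$.

## 3 Classification of Restrictions with a Single NCO

### 3.1 Admissible Restrictions

**Condition 1 (Randomization).** $(P,P)\in\mathcal M$ for every table $P$.

**Condition 2 (Pooling).** If $(P_0,P_1)\in\mathcal M$ and $s,t\in[0,1]$, then
$$\big((1-s)P_0+sP_1,\ (1-t)P_0+tP_1\big)\in\mathcal M .$$

Condition 1 says that a completely randomized experiment satisfies the assumption. Condition 2 says that adding randomization cannot create a violation. For instance, if a lottery moves some controls into the treated group, an assumption that held beforehand still holds. Parallel trends has this property. So does every assumption equating, across the groups, a parameter with convex level sets, a notion familiar from elicitation theory (Osband, 1985).

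A *refinement* is a map $\Gamma P=SPS'^\top$, where $S$ and $S'$ are nonnegative matrices with columns summing to one and exactly one positive entry in each row. It relabels the categories of each outcome and splits them at random, in proportions that are the same in both groups. It neither adds nor removes information.

**Condition 3 (Coding).** For every refinement $\Gamma$, $(P_0,P_1)\in\mathcal M$ if and only if $(\Gamma P_0,\Gamma P_1)\in\mathcal M$.

**Condition 4 (Smoothness).** Each $\mathcal M_{m,k}$ is a relatively closed, embedded $C^1$ submanifold of $\Delta_{m,k}\times\Delta_{m,k}$, without boundary.

Condition 3 formalizes the requirement that a method apply to outcomes of any type, with no scale linking them. Condition 4 says that the assumption is locally a system of continuously differentiable equations with a Jacobian of full rank. We call $\mathcal M$ *admissible* if it satisfies Conditions 1–4.

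### 3.2 The Nine Admissible Restrictions

We now state the main result, which is proved in Supplementary Material B.1–B.5.

**Result 1.** *The admissible restrictions are exactly the nine in Table 1. In particular, suppose that an admissible restriction excludes some pair, and implies neither $A\perp W$ nor $A\perp Y^0$. Then it is ignorability or single proxy control.*

| | Restriction | Permitted differences $P_1-P_0$ | Implies $A\perp W$ | Implies $A\perp Y^0$ |
|---|---|---|---|---|
| 1 | None | all | no | no |
| 2 | $A\perp Y^0\mid W$ | $\mathrm{diag}(f)P_0$ | no | no |
| 3 | $A\perp W\mid Y^0$ | $P_0\,\mathrm{diag}(h)$ | no | no |
| 4 | $A\perp Y^0$ | zero column sums | no | yes |
| 5 | $A\perp Y^0$, $C(P_1)=C(P_0)$ | $f\otimes P_{0Y}$ | no | yes |
| 6 | $A\perp W$ | zero row sums | yes | no |
| 7 | $A\perp W$, $C(P_1)=C(P_0)$ | $P_{0W}\otimes h$ | yes | no |
| 8 | $A\perp W$, $A\perp Y^0$ | zero row and column sums | yes | yes |
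| 9 | $A\perp(W,Y^0)$ | $0$ | yes | yes |

*Table 1. The admissible restrictions. The vectors $f$ and $h$ are arbitrary, subject to $P_1$ being a positive probability table.*

Intuitively, pooling makes the set of treated laws compatible with a given control law flat. At a uniform table, symmetry leaves eight possibilities for this set, and pooling eliminates one. Five of the others extend to all tables in only one way. Each of the last two extends in exactly two ways, giving restrictions 2 and 5, and restrictions 3 and 7.

Each of Conditions 2–4 is needed. Supplementary Material A.2 gives restrictions outside Table 1 that violate just one of them. In particular, the result fails if Condition 3 is required only for order-preserving refinements, or if the manifold in Condition 4 is only continuous.

### 3.3 Identification of the Effect of Treatment on the Treated

Given the observed law, the identified set for the counterfactual distribution is
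$$\mathcal I=\{P_{1Y}:(P_0,P_1)\in\mathcal M,\ P_{1W}=Q\}.$$

**Result 2.** *Let $\mathcal M$ be admissible. Suppose that the NCO signals confounding, in that $Q\ne P_{0W}$, and that $\mathcal I$ is nonempty. Then one of the following holds.*

1. *$\mathcal M$ imposes no restriction, and $\mathcal I$ contains every positive law.*
2. *$\mathcal M$ implies $A\perp Y^0$, and $\psi_0=E(Y\mid A=0)$.*
3. *$\mathcal M$ is ignorability, and $\psi_0=E\{E(Y\mid W,A=0)\mid A=1\}$.*
4. *$\mathcal M$ is single proxy control, and $\mathcal I$ consists of the positive laws $R$ with $\sum_yP_0(w\mid y)R(y)=Q(w)$ for all $w$. If a bridge function $b$ exists, then $\psi_0=E\{b(W)\mid A=1\}$.*

Result 2 does not assume point identification, so it also rules out new bounds derived from an admissible restriction. In words, an analyst who accepts the four conditions, and believes that confounding remains after adjustment for $W$ and is present without it, must either adopt single proxy control or assume nothing.

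## 4 Covariates, Several Proxies and General Outcome Types

Let $Z=(Z_1,\dots,Z_d)$ consist of $Y^0$ and any number of categorical measured variables unaffected by treatment. We do not decide in advance which are covariates and which are proxies. Definition 1 and Conditions 1–4 extend to $d$-way tables, with refinements acting on each variable separately. We add one condition.

**Condition 5 (Subpopulations).** If $(P_0,P_1)\in\mathcal M$, then so is the pair of conditional laws given $Z_r\in B$, for every $r$ and every nonempty set $B$ of its categories.

**Result 3.** *(i) A restriction satisfies Conditions 1–5 if and only if it is $A\perp Z_{S^c}\mid Z_S$ for some $S\subseteq\{1,\dots,d\}$.*

*(ii) Let $Z=(W,Y^0)$. Suppose that Conditions 1, 3, 4 and 5 hold and that each $\mathcal M_{m,k}$ is connected. Then either $\mathcal M$ is restriction 2, 3 or 9, or it is locally uninformative: for every $P_0$, every pair of margins close enough to $(P_{0W},P_{0Y})$ belongs to some $P_1$ with $(P_0,P_1)\in\mathcal M$.*

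If $Z_S$ omits $Y^0$, part (i) gives ignorability given $Z_S$. If $Z_S=(Y^0,X)$, it gives $A\perp W\mid(Y^0,X)$, where $W$ collects the remaining variables. This is Assumption 2(iii) of Park et al. (2024). Part (ii) shows that the same two methods emerge when pooling is replaced by Condition 5.

The classification also constrains assumptions about continuous or mixed outcomes. Let $\mathcal M^*$ be a class of pairs of laws on products of two standard Borel spaces, whose positive finite tables form the restriction $\mathcal M$. Call $\mathcal M^*$ a *closed extension* of $\mathcal M$ if it has two properties:

- It is closed under limits in total variation.
- It contains each pair obtained from a pair in $\mathcal M$ by replacing every category with a random draw from a law attached to that category. The laws attached to distinct categories of a variable are mutually singular.

**Result 4.** *A closed extension of single proxy control contains every pair with $A\perp W\mid Y^0$ for which $(P_0+P_1)/2$ has a density with respect to the product of its margins. If the extension point identifies $\psi_0$ at the observed law of such a pair, it therefore returns the single proxy value. The analogous statements hold for ignorability.*

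## 5 Illustration

Let both outcomes be binary. Among controls, let $\Pr(Y=1)=0.5$, $\Pr(W=1\mid Y=1)=0.8$ and $\Pr(W=1\mid Y=0)=0.2$. Among the treated, let $\Pr(W=1)=0.7$ and $\Pr(Y=1)=0.75$.

The crude, adjusted and single proxy values of $\psi_0$ are $0.5$, $0.62$ and $5/6$. The corresponding ETTs are $0.25$, $0.13$ and $-1/12$. By Result 2, every admissible restriction returns one of these numbers, is refuted, or says nothing. DiD gives $\psi_0=0.7$, but it gives $0.3$ once the two labels of $W$ are exchanged.

In their study of the Zika outbreak, Park et al. (2024) report a crude difference of $3.384$ births per 1,000 persons. Their main single proxy estimates lie between $-2.410$ and $-1.833$, and their DiD estimates between $-1.156$ and $-1.041$. DiD uses the fact that both outcomes are birth rates. If that fact is set aside and the rates are categorized, the only other admissible correction is adjustment for the earlier birth rate.

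## 6 Discussion and Possible Extensions

We have shown that single proxy control is the only admissible alternative to ignorability that allows for confounding and still restricts the counterfactual. The result does not say which of the two holds in a given study, and both may fail.

The classification concerns any two populations compared on two variables, so it has other readings.

- If $A$ indicates nonresponse, restrictions 2 and 3 are missingness at random and the shadow variable assumption (d'Haultfoeuille, 2010).
- If $A$ indexes training and test data, they are covariate shift and label shift.
- If $A$ is a protected attribute and $W$ a score, restrictions 6, 3 and 2 are the independence, separation and sufficiency criteria (Barocas et al., 2023).

Several approaches lie outside our scope, and the conditions indicate why. DiD and its relatives use a scale or an ordering. Sensitivity models defined by inequalities are not manifolds without boundary. Methods with a known proxy mechanism (Vollmer et al., 2026) use external information tied to the coding. Proximal inference (Miao et al., 2018) involves a second proxy and rank conditions on a latent variable.

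Like Chentsov's theorem, Result 1 requires the assumption to be specified for tables of every size. For continuous variables we prove only the containment in Result 4. Classifications under ordinal invariance, or allowing singular restrictions, remain open.

# Supplementary Material

## A Details of the Main Paper

### A.1 Admissibility of the Nine Restrictions

Let $V_P$ be the linear space of permitted differences in Table 1 when $P_0=P$. In each case $V_P$ has constant dimension, is smooth in $P$, and satisfies $V_{P+v}=V_P$ for $v\in V_P$. This gives Conditions 1, 2 and 4.

Refinements carry each form of difference to the same form. For example, $\Gamma(f\otimes P_Y)=Sf\otimes(\Gamma P)_Y$. The converse in Condition 3 follows by adding up the pieces of each category. For restrictions 2 and 3, one also uses that $\Gamma P_1/\Gamma P_0$ is constant over the pieces of each cell.

### A.2 Necessity of Conditions 2–4

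**Without pooling.** For $\rho>0$, consider the pairs with
$$P_1(w,y)\propto P_0(w,y)\,a(w)\,\big[E_{P_0}\{a(W)\mid Y^0=y\}\big]^\rho$$
for some positive function $a$.

The pairs with $P_1\propto P_0\,a(w)b(y)$ form a closed manifold with coordinates $(P_0,a,b)$, where $a$ and $b$ are taken up to scale. Our set is a graph in these coordinates, so Condition 4 holds. Conditions 1 and 3 follow by substitution.

Given $P_0$, the set has dimension $m-1$, as only restrictions 2 and 5 do. It differs from both, because $P_1/P_0$ can depend on $y$, and $P_{1Y}/P_{0Y}\propto[E_{P_0}\{a(W)\mid Y^0\}]^{1+\rho}$ can be nonconstant.

**Without relabeling.** Consider equi-confounding on the Mann–Whitney scale:
$$\sum_{w,w'}\mathrm{sgn}(w'-w)P_{0W}(w)P_{1W}(w')=\sum_{y,y'}\mathrm{sgn}(y'-y)P_{0Y}(y)P_{1Y}(y').$$
Both sides are bilinear and antisymmetric in $(P_0,P_1)$, which gives Conditions 1 and 2. The gradient of their difference in $P_1$ is nonconstant when $mk>1$, which gives Condition 4. Both sides are unchanged by order-preserving refinements.

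**Without differentiability.** Let $D(\eta)=\max(\eta_{ij}-\eta_{ij'}-\eta_{i'j}+\eta_{i'j'})$, a seminorm on matrices, and fix $0<\lambda<1/4$. Let $K(P)$ be the row-stochastic matrix minimizing
$$-\sum_{i,j}P_{ij}\log K_{ij}+\lambda D(\log K).$$
In the logits, modulo row constants, this objective is strictly convex and coercive. So $K(P)$ is unique and continuous, and is characterized by
$$P-\mathrm{diag}(P_W)K\in\lambda\,\partial D(\log K).$$

Permit the differences $\mathrm{diag}(f)K(P_0)$ with $\sum_if_i=0$. They leave the displayed residual, and hence $K$, unchanged. This gives Conditions 1 and 2 and a closed topological manifold.

The adjoint of a refinement averages within blocks, so it does not increase $D$. A refined subgradient is therefore a subgradient at the refined logits. Thus $K(\Gamma P)$ is obtained from $K(P)$ by copying rows and splitting columns, which gives Condition 3.

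For a $2\times2$ table with $|C(P)_{11}|>\lambda$, the optimality condition excludes both equal rows of $K$ and $K=P(y\mid w)$. The restriction is therefore neither 2 nor 5, although it has their dimension.

## B Proofs

Let $T$ be the space of matrices of the relevant size whose entries sum to zero. Write $p_i$ for row $i$ of $P$, $|p_i|$ for its sum, and $e_i$ for a unit vector. In B.1–B.6, $\mathcal M$ is admissible.

### B.1 Linear Structure

**Lemma 1.** *There are subspaces $V_P\subseteq T$, of constant dimension for each table size and $C^1$ in $P$, such that*
$$\mathcal M=\{(P,P+v):v\in V_P,\ P+v\in\Delta\}.$$
*Moreover,*
$$v\in V_P,\ P+v\in\Delta\ \Longrightarrow\ v\in V_{P+v},\tag{1}$$
$$v\in V_P\iff\Gamma v\in V_{\Gamma P}.\tag{2}$$

*Proof.* Use coordinates $(P,v)=(P_0,P_1-P_0)$. By Conditions 1 and 2, $\mathcal M$ contains $\Delta\times\{0\}$ and is closed under $v\mapsto tv$ for $t\in[0,1]$. In particular, it is connected.

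Its tangent space at $(P^*,0)$ has the form $T\times V$. Near that point, $\mathcal M$ is a $C^1$ graph $v=x+\phi(P,x)$, with $x\in V$ and $\phi$ valued in a complement of $V$. Closure under scaling gives $\phi(P,tx)=t\phi(P,x)$. Differentiating at $t=0$ shows that $\phi$ is linear in $x$. So, near $v=0$, $\mathcal M$ coincides with a $C^1$ family of subspaces $V_P$.

By scaling, $\mathcal M$ is contained in $\{(P,v):v\in V_P,\ P+v\in\Delta\}$, a connected manifold of the same dimension. It is open and closed in that manifold, so the two are equal. Condition 2 allows the groups to be exchanged, which gives (1). Condition 3 gives (2). ∎

Let $\Pi_P$ be the orthogonal projection of $T$ onto $V_P^\perp$, and write $[w]$ for the class of $w$ in $T/V_P$. For $\delta\in T$ and $v\in V_P$, define
$$B_P(\delta,v)=-[(D_\delta\Pi_P)v].$$
This map is bilinear and is continuous in $P$. If $v(s)\in V_{P(s)}$ along $C^1$ curves, then differentiating $\Pi_{P(s)}v(s)=0$ gives
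$$[v'(0)]=B_{P(0)}\big(P'(0),v(0)\big).\tag{3}$$
Conversely, any representative of this class is the derivative of such a curve: take $v(s)=(I-\Pi_{P(s)})(v+sv_1)$ with a suitable $v_1\in V_P$.

By (2) and (3),
$$B_{\Gamma P}(\Gamma\delta,\Gamma v)=\Gamma B_P(\delta,v),\tag{4}$$
and $\Gamma$ is injective on the quotient spaces.

**Lemma 2.** *$B_P$ is antisymmetric on $V_P\times V_P$. If $v\in V_P$ and $P+v\in\Delta$, then*
$$V_{P+v}=\{w\in T:[w]+B_P(w,v)=0\}.\tag{5}$$

*Proof.* By (1), $v\in V_{P+sv}$ for small $s$. So (3) gives $B_P(v,v)=0$, and antisymmetry follows.

Suppose that $[w]+B_P(w,v)=0$. Put $P(s)=P-sw$, and choose $v(s)\in V_{P(s)}$ with $v(0)=v$ and $v'(0)=w$. By (1), $v(s)\in V_{P(s)+v(s)}$. The curve $P(s)+v(s)$ has zero velocity at $s=0$, so (3) gives $w\in V_{P+v}$.

The right side of (5) is the kernel of a linear map $T\to T/V_P$. Its dimension is therefore at least $\dim V_P=\dim V_{P+v}$, which proves equality. ∎

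### B.2 Proof of Result 1: Reduction to One Type

At an independent table $p\otimes q$, write $T=T_{\rm row}\oplus T_{\rm col}\oplus T_{\rm int}$. The summands are the matrices $f\otimes q$ with $\sum f_i=0$, the matrices $p\otimes h$ with $\sum h_j=0$, and the matrices with zero margins. Refinements preserve this decomposition.

At a uniform table with $m,k\ge2$, the summands are irreducible and inequivalent under permutations of rows and columns. So $V_P$ is a sum of some of them. Any two independent tables with rational margins have a common uniform refinement. By (2) and continuity, the same summands occur at all independent tables of all sizes. We call this choice the *type* of $\mathcal M$.

**The zero type** gives restriction 9, since the dimension of $V_P$ is constant.

**The type $T_{\rm row}\oplus T_{\rm col}$ is impossible.** Take nonzero zero-sum vectors $f$ and $h$. Put $P(s)=(p+sf)\otimes(q+sh)$ and $v(s)=P'(s)\in V_{P(s)}$. Then (3) gives $B(v(0),v(0))=[2f\otimes h]\ne0$, contrary to Lemma 2.

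**Types containing $T_{\rm int}$.** We claim that $B_{p\otimes q}(w,v)=0$ for all $w\in T$ and $v\in T_{\rm int}$.

If $w\in T_{\rm row}\oplus T_{\rm col}$, it is tangent to a curve of independent tables. The fixed matrix $v$ lies in $V$ along this curve, so the claim follows from (3).

For $w\in T_{\rm int}$, it suffices by (4) and continuity to consider a uniform table. There $T/V$ embeds equivariantly in $T_{\rm row}\oplus T_{\rm col}$. The $y$th coordinate of the column component of $B(w,v)$ can be written as
$$\sum_{i,i',j,j'}\beta(i,i';y,j,j')\,w_{ij}v_{i'j'},$$
where $\beta$ is invariant under permutations. Thus $\beta$ depends only on which indices are equal, and is a linear combination of products of Kronecker deltas.

Since $w$ and $v$ have zero margins, only $\sum_{i,j}w_{ij}v_{ij}$ and $\sum_iw_{iy}v_{iy}$ survive. Both are symmetric in $(w,v)$, whereas $B$ is antisymmetric. So the column component vanishes. The same argument applies to the row component, proving the claim.

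Every table can be written as $P=P_W\otimes P_Y+C(P)$ with $C(P)\in T_{\rm int}$. By (5), $V_P=V_{P_W\otimes P_Y}$. The four types containing $T_{\rm int}$ therefore give restrictions 1, 4, 6 and 8.

It remains to show that type $T_{\rm row}$ gives restriction 2 or 5. Transposition then shows that type $T_{\rm col}$ gives restriction 3 or 7. In B.3–B.5 we assume type $T_{\rm row}$, so that $\dim V_P=m-1$, and we fix $k\ge2$.

### B.3 Proof of Result 1: Splitting a Row

A *splitting* is a refinement that acts only on rows. Halve row $i$ of $P$ into rows $i$ and $i'$. At the new table, $V$ has dimension $m$ and is invariant under exchanging these two rows. By (2), its symmetric part has dimension $m-1$. Its antisymmetric part is therefore
$$(e_i-e_{i'})\otimes G_i(P)$$
for a line $G_i(P)\subset\mathbb R^k$, which is $C^1$ in $P$. At an independent table, $G_i(P)$ is spanned by $P_Y$.

Given a splitting $P'$ of $P$, let $\mathcal N$ be the span of the matrices $a\otimes g$ such that, for some $i$, $g\in G_i(P)$ and $a$ is a zero-sum vector supported on the pieces of row $i$.

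**Lemma 3.** *If $u\in\mathcal N$ and $P'+u$ is positive, then $\mathcal N\subseteq V_{P'+u}$, and $G_l(P'+u)=G_i(P)$ for every piece $l$ of row $i$. This remains true when some splitting proportions are zero.*

*Proof.* First split every row into $N$ equal pieces, with $N\ge6$ even. By (2), $V_{P'}$ contains $a\otimes G_i(P)$, where $a$ equals $1$ on half the pieces of row $i$ and $-1$ on the other half. Permuting the pieces gives $\mathcal N\subseteq V_{P'}$.

By Lemma 2 and (4), $B_{P'}$ defines a map $\Lambda^2\mathcal N\to T/V_{P'}$ that is equivariant under the group $S_N^m$ permuting the pieces. The space $\mathcal N$ is the sum of the standard representations of the $m$ factors. The exterior square of the standard representation is irreducible (Fulton and Harris, 1991, Proposition 3.12).

Hence the irreducible constituents of $\Lambda^2\mathcal N$ have dimension $(N-1)(N-2)/2$ or $(N-1)^2$. Those of $T$ have dimension at most $N-1$. By Schur's lemma, $B_{P'}$ vanishes on $\mathcal N\times\mathcal N$.

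Any splitting with rational proportions refines to one of this kind. So (2), (4) and continuity give $\mathcal N\subseteq V_{P'}$ and $B_{P'}(\mathcal N,\mathcal N)=0$ for every splitting. Now (5) gives $\mathcal N\subseteq V_{P'+u}$.

Apply this conclusion with piece $l$ halved once more and $u$ refined accordingly. It gives $G_i(P)\subseteq G_l(P'+u)$, and both are lines. Zero proportions follow by continuity. ∎

When $G_i(P)$ contains a vector whose entries sum to one, denote that vector by $g_i(P)$. This holds on an open set of tables.

**Lemma 4.** *Where $g_i(P)$ is defined, there is a $k\times k$ matrix $J_i(P)$, continuous in $P$, with the following property. Split row $i$ into pieces with sums $\pi_l$, and add $\epsilon\pi_lx_l$ to piece $l$, where $\sum_l\pi_lx_l=0$. Then*
$$\frac{d}{d\epsilon}\,g_l\Big|_{\epsilon=0}=J_i(P)x_l .$$
*The range of $J_i$ consists of zero-sum vectors, and $J_ip_i=J_ig_i=0$. Under any splitting, the pieces of row $i$ inherit $J_i$.*

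*Proof.* With $N$ equal pieces, the derivative is linear in $(x_1,\dots,x_N)$ and symmetric in the vectors other than $x_l$. Those vectors sum to $-x_l$, so the derivative has the form $J^{(N)}x_l$.

Further splitting does not change $g_l$, by Lemma 3. Thus $J^{(N)}=J^{(NN')}=J^{(N')}$ for $N,N'\ge2$. The same observation gives the formula for rational proportions and the inheritance property, and continuity gives both in general.

The range is zero-sum because $g_l$ sums to one. Taking each $x_l$ proportional to $p_i$ only changes the proportions. Taking each $x_l$ proportional to $g_i$ adds an element of $\mathcal N$. Neither changes $g_l$. ∎

At a uniform table, $J_i$ commutes with column permutations, so it acts on zero-sum vectors as a scalar $c$. By inheritance, $c$ does not depend on $m$ or $i$.

### B.4 Proof of Result 1: The Case $c\ne0$

For each $m$ and $i$, let $\mathcal O$ be the set of tables at which $g_i$ is defined and $J_i$ has rank $k-1$. It is open and contains the uniform table. On $\mathcal O$, the kernel of $J_i$ is a line containing both $p_i$ and $g_i$. So $g_i=p_i/|p_i|$.

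The same reasoning applies near any splitting of a table in $\mathcal O$. Differentiating $p_l/|p_l|$ there gives
$$J_ix=x-\Big(\sum_jx_j\Big)\frac{p_i}{|p_i|}\quad\text{on }\mathcal O.$$
The formulas for $g_i$ and $J_i$ pass to limits, so $\mathcal O$ is also closed. Hence $G_i(P)$ is spanned by $p_i$ at every table.

Let $v\in V_P$. Let $\Gamma_\alpha$ split row $i$ into rows $i$ and $i'$ in proportions $1-\alpha$ and $\alpha$. Put $\Gamma=\Gamma_{1/2}$ and $a=e_{i'}-e_i$. Apply (3) first to $\Gamma_\alpha v\in V_{\Gamma_\alpha P}$, and then to $a\otimes(p_i+sv_i)\in V_{\Gamma(P+sv)}$. This gives
$$B_{\Gamma P}(a\otimes p_i,\Gamma v)=[a\otimes v_i]=B_{\Gamma P}(\Gamma v,a\otimes p_i).$$
By antisymmetry, $a\otimes v_i\in V_{\Gamma P}$. So $v_i\in G_i(P)$, and every row of $v$ is proportional to the corresponding row of $P$. Counting dimensions gives restriction 2.

### B.5 Proof of Result 1: The Case $c=0$

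Suppose that $g_i(P)$ has positive entries. Row $i$ is *pure* if it is proportional to $g_i(P)$. To *extract* mass $\tau$ from row $i$ is to replace it by the two rows $p_i-\tau g_i$ and $\tau g_i$, for $\tau>0$ small enough to keep the table positive. By Lemma 3 with a zero proportion, extraction changes none of the lines $G$. In particular, the extracted row is pure.

**Step 1: $J$ is idempotent at a pure row.** Let the row be $\pi g$ and let $x$ be a zero-sum vector. Replace the row by the two rows $(\pi/2)(g\pm\epsilon x)$. By Lemma 4, their generators are
$$g_\pm=g\pm\epsilon Jx+o(\epsilon).$$
Extract mass $\pi/4$ from each. The extracted row $(\pi/4)g_+$ has generator $g_+$.

The four rows are also a perturbation of the original row split into quarters, with the same total. So Lemma 4 gives this generator as $g+\epsilon J^2x+o(\epsilon)$. Hence $J^2x=Jx$. Since also $Jg=0$, we have $J^2=J$.

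**Step 2: an open set of tables.** Call $P$ *aligned* if all the $g_i(P)$ equal one positive vector $g(P)$. Let $P^\tau$ be the table with $2m$ rows obtained by extracting mass $\tau_i$ from row $i$ into row $m+i$, for every $i$.

If $P$ is aligned, the extracted rows are proportional and so share one idempotent matrix $J$. The rank of an idempotent equals its trace. This rank therefore does not depend on $\tau$, and it is locally constant among aligned tables. By inheritance it is unchanged by splitting. Call $P$ *flat* if it is aligned and this rank is zero.

Independent tables form a connected set of aligned tables. They are all flat, because $c=0$. By local constancy of the rank, flatness is also preserved by adding elements of $\mathcal N$ to a splitting, and by extraction.

We show that the flat tables form an open set. Let $P^*$ be flat, let $P$ be near $P^*$, and use equal masses $\tau_i=\tau$. Exchanging rows $m+i$ and $m+j$ of $P^\tau$ changes the generator of row $m+i$ from $g_i(P)$ to $g_j(P)$. It changes the table by
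$$\tau(e_{m+i}-e_{m+j})\otimes\{g_j(P)-g_i(P)\}.$$
At $(P^*)^\tau$, the derivative of that generator vanishes in every direction $(e_{m+i}-e_{m+j})\otimes x$, because $J=0$. By continuity of the derivative and the mean value inequality,
$$\|g_i(P)-g_j(P)\|\le\tfrac12\|g_i(P)-g_j(P)\|$$
for $P$ close enough to $P^*$. So $P$ is aligned, and hence flat.

Thus $g$ is a $C^1$ function on the open set of flat tables. Near a splitting of a flat table, all generators coincide. In Lemma 4, $J_ix_l$ then does not depend on $l$, and it vanishes because $\sum_l\pi_lx_l=0$. Therefore:

(6) *At a splitting of a flat table, $Dg$ vanishes on every perturbation that sums to zero over the pieces of each row.*

**Step 3: at a flat table, $V_P$ equals $U_P:=\{f\otimes g(P):\sum_if_i=0\}$.**

(a) First suppose that the flat table $P$ has a pure row $n$. Extract mass $\tau$ from every other row. The result is a splitting of
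$$P_\tau=P+\tau\sum_{j\ne n}(e_n-e_j)\otimes g,$$
in which row $n$ and the extracted rows are pieces of a single row.

By Lemma 3, $V$ at the extracted table contains $(e_l-e_{l'})\otimes g$ in two cases: when $l$ was extracted from $l'$, and when $l$ and $l'$ are both among these pieces. Such matrices span all the $f\otimes g$ with $\sum f_l=0$. By (2), $U_P\subseteq V_{P_\tau}$. Letting $\tau\to0$ and counting dimensions gives $V_P=U_P$.

(b) At the same table, we claim that for all $\delta\in T$ and zero-sum $f$,
$$B_P(\delta,f\otimes g)=[f\otimes Dg(P)\delta].\tag{7}$$
Let $\Gamma$ halve row $n$ into rows $n$ and $n'$. For a fixed zero-sum vector $\tilde f$, put $F(X)=\Pi_X\{\tilde f\otimes g(X)\}$ for $X$ near $\Gamma P$. By (a), $F$ vanishes on the sets $\Sigma_n$ and $\Sigma_{n'}$ where the indicated row is pure.

The set $\Sigma_n$ is defined by the equation $X_n-|X_n|g(X)=0$, whose left side is a zero-sum vector. By (6), the derivative of the left side in the direction $(e_n-e_{n'})\otimes x$ is $x$, for every zero-sum $x$. So $\Sigma_n$ is a $C^1$ manifold, and for some $x$ the matrix $\Gamma\delta+(e_n-e_{n'})\otimes x$ is tangent to it.

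By symmetry, $\Gamma\delta-(e_n-e_{n'})\otimes x$ is tangent to $\Sigma_{n'}$. Averaging the two gives $DF(\Gamma P)\Gamma\delta=0$. By the definition of $B$ and (4), this proves (7).

(c) Now let $P$ be any flat table and let $v\in V_P$. Let $\Gamma_\alpha$ move a fraction $\alpha$ of row $1$ into a new row $n$. For a small $\tau>0$, put
$$u=\tau(e_n-e_1)\otimes g(P),\qquad X_\alpha=\Gamma_\alpha P+u.$$
For small $\alpha>0$, we have $u\in V_{X_\alpha}$ by Lemma 3, and $\Gamma_\alpha v\in V_{X_\alpha-u}$ by (2). So (5) gives
$$[\Gamma_\alpha v]-B_{X_\alpha}(\Gamma_\alpha v,u)=0.$$
Let $\alpha\to0$. The table $X_0$ is flat and its row $n$ is pure. By (a) and (7),
$$\Gamma_0v-\tau(e_n-e_1)\otimes y\in U_{X_0},\qquad y=Dg(X_0)\Gamma_0v.$$
Row $n$ of $\Gamma_0v$ is zero, so $y$ is proportional to $g$. But $y$ sums to zero, so $y=0$. Hence $v\in U_P$, and counting dimensions gives $V_P=U_P$.

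**Step 4: $g(P)=P_Y$ at every table.** By (1) and Step 3,
$$g\{X+f\otimes g(X)\}=g(X)\tag{8}$$
whenever $f$ is zero-sum and both tables are flat.

Let $P$ be flat. Let $P'$ move a small fraction $\alpha$ of each row $i$ into row $m+i$, and put $f=\tau\sum_i(e_{m+i}-e_i)$. By Step 2, (8) holds for all $X$ near $P'$.

Differentiate (8) at $P'$ in the direction $\delta=(e_{m+i}-e_i)\otimes x$. By (6), $Dg(P')\delta=0$, so $Dg\{P'+f\otimes g(P)\}\delta=0$. Letting $\alpha\to0$ gives $Dg(P^\tau)\delta=0$.

The extracted rows of $P^\tau$ are equal. So (6) also shows that $Dg(P^\tau)$ vanishes on every $(e_{m+i}-e_{m+j})\otimes x$. These two families of directions span all matrices with zero column sums.

Now $g(P)=g(P^\tau)$, and the $C^1$ map $P\mapsto P^\tau$ preserves the column margin. It follows that $g$ is locally constant among flat tables with a given column margin.

Fix $q$, and consider the convex set of tables with $P_Y=q$. Its subset of flat tables with $g(P)=q$ contains the independent tables, and we have just shown that it is open. It is also closed, because the lines $G_i$ are continuous and the rank in Step 2 is locally constant. So it is the whole set. By Step 3, $V_P=\{f\otimes P_Y:\sum_if_i=0\}$ everywhere, which is restriction 5.

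**Completion of the proof.** For each $k\ge2$, B.4 and B.5 give restriction 2 for all $m$ or restriction 5 for all $m$. These two restrictions differ on $2\times2$ tables, which refine to every larger size. By Condition 3, the same one occurs for every $k$. They coincide when $k=1$. Together with A.1 and B.2, this proves Result 1. ∎

### B.6 Proof of Result 2

Restrictions 6–9 force $Q=P_{0W}$, so they are excluded. Restriction 1 permits $P_1=Q\otimes R$ for every positive $R$. Restrictions 4 and 5 force $P_{1Y}=P_{0Y}$. Restriction 2 gives $P_1(w,y)=Q(w)P_0(y\mid w)$.

Restriction 3 gives $P_1(w,y)=P_0(w\mid y)R(y)$, and this table must have row margin $Q$. If a bridge function exists, then $\sum_wb(w)Q(w)=\sum_yyR(y)$. ∎

### B.7 Proof of Result 3

The restriction $A\perp Z_{S^c}\mid Z_S$ says that $P_1/P_0$ is a function of $z_S$. It satisfies all five conditions.

For the converse, assume for now only Conditions 1, 3, 4 and 5, and that $\mathcal M$ is connected for each table size. Let $V_P$ consist of the $v$ such that $(0,v)$ is tangent to $\mathcal M$ at $(P,P)$. Define the space of scores
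$$\mathcal S_P=\{s:(s-E_Ps)P\in V_P\}.$$
It contains the constants, has constant dimension, and is continuous in $P$. It has two further properties.

- Differentiating Condition 5 shows that a score, restricted to a subtable, is a score for that subtable.
- When categories are split into equal pieces, $s$ is a score if and only if its lift to the finer table is a score. To see this, note that the refined pairs are the fixed points of the finite group permuting the pieces. The tangent space of such a fixed-point set in $\mathcal M$ is the fixed part of the tangent space of $\mathcal M$. Condition 3 then gives the claim.

At an independent table, let $H_S$ be the analysis-of-variance component for the variables in $S$. At uniform tables with at least two categories per variable, these components are irreducible and inequivalent. As in B.2, there is a single family $\mathcal K$, containing the empty set, such that
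$$\mathcal S_P=\bigoplus_{S\in\mathcal K}H_S$$
at every independent table. This determines $\dim\mathcal S_P$ for all $P$.

Fix a nonempty maximal set $S\in\mathcal K$, a value $z_S$, and any table $P$. For each $r\in S$, duplicate the category $z_r$ by copying the corresponding slice. Renormalize, and call the result $\tilde P$. Then $P$ is the conditional law of $\tilde P$ given that no duplicate occurs.

A function that changes sign under each exchange of a category with its duplicate has the form $\varepsilon(Z_S)\varphi(Z_{S^c})$. Here $\varepsilon$ is a product of signs on the $2^{|S|}$ copies of $z_S$, and is zero elsewhere. The space $\mathcal S_{\tilde P}$ is invariant under these exchanges. So, by continuity, the dimension of its sign-changing part does not depend on $P$. That part contains $\varepsilon$ when $P$ is independent. Hence, for every $P$, there is a score $\varepsilon\varphi$ with $\varphi\ne0$.

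Restrict this score to a subtable in which each variable in $S$ takes its two copies, one variable $r\notin S$ takes two values, and all other variables are fixed. This subtable is independent, and $S\cup\{r\}\notin\mathcal K$. So $\varphi$ takes the same value at the two cells. It follows that $\varphi$ is constant. Removing the duplicates now shows that the indicator of $Z_S=z_S$ lies in $\mathcal S_P$.

Let $\mathcal L$ be the sum, over maximal $S\in\mathcal K$, of the spaces of all functions of $Z_S$. We have shown that $\mathcal L\subseteq\mathcal S_P$. Also $\dim\mathcal L\ge\sum_{S\in\mathcal K}\dim H_S=\dim\mathcal S_P$. Therefore $\mathcal S_P=\mathcal L$ for every $P$.

Suppose that $\mathcal K$ has only one maximal set $S$. For tables in which every variable in $S$ has one category, $V_P=0$. Connectedness then makes $\mathcal M$ the diagonal for those sizes. By Condition 5, every pair in $\mathcal M$ has equal conditional laws given $Z_S$. So $\mathcal M$ is a closed submanifold of full dimension in the connected model $A\perp Z_{S^c}\mid Z_S$, and equals it.

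*Part (i).* Condition 2 implies connectedness, and the proof of Lemma 1 applies to $d$-way tables. Let $s\in\mathcal L$ have mean zero under $P$. By (1), $sP\in V_{(1+ts)P}$ for small $t$, so $s/(1+ts)\in\mathcal L$. Differentiating at $t=0$ gives $s^2\in\mathcal L$.

Since $\mathcal L$ contains the constants, it is closed under products. If $S$ and $S'$ are maximal, $\mathcal L$ therefore contains every function of $Z_{S\cup S'}$. This forces $S=S'$, and the preceding paragraph applies.

*Part (ii).* A single maximal set other than $\{W,Y^0\}$ gives restriction 2, 3 or 9. In the remaining cases, $\mathcal L$ contains all additive functions $f(w)+h(y)$.

If $s$ is additive and both margins of $sP_0$ vanish, then $E_{P_0}s^2=0$. The additive functions of mean zero have dimension $m+k-2$, so they map onto all perturbations of the two margins. Near $P_0$, the set $\{P_1:(P_0,P_1)\in\mathcal M\}$ is a $C^1$ manifold with tangent space $V_{P_0}$. The map from this manifold to the two margins is therefore a submersion at $P_0$, and its image contains a neighborhood of $(P_{0W},P_{0Y})$. ∎

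### B.8 Proof of Result 4

Let $\mu$ and $\nu$ be the margins of $(P_0+P_1)/2$. Under $A\perp W\mid Y^0$, the density of $P_a$ with respect to $\mu\otimes\nu$ is $\kappa(w,y)r_a(y)$. Here $\int\kappa(w,y)\,\mu(dw)=1$ and $0\le r_a\le2$.

Choose increasing finite partitions that generate the two Borel $\sigma$-fields, and discard null cells. Let $\kappa_n$ and $r_{a,n}$ be the corresponding conditional expectations under $\mu\otimes\nu$, each mixed with the constant $1$ with weight $1/n$.

The densities $\kappa_nr_{a,n}$ arise from positive finite tables satisfying $A\perp W\mid Y^0$, by drawing from $\mu$ and $\nu$ within cells. So each pair lies in $\mathcal M^*$. By martingale convergence and the bound on $r_a$, these densities converge to $\kappa r_a$ in $L^1$. Hence $(P_0,P_1)\in\mathcal M^*$.

The identified set under $\mathcal M^*$ thus contains the value of $\psi_0$ under this pair, which gives the second statement. Exchanging the two variables proves the case of ignorability. ∎
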